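\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{Well-quasi-ordering beyond finite distinguishing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs has finite distinguishing number when it contains none of thirteen minimal classes. Atminas and Brignall characterised well-quasi-ordering for the finitely defined classes of this kind, and decided it in quadruple exponential time.

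We remove ten of the thirteen exclusions, keeping only the three classes built from half-graphs. For the resulting \emph{stable} classes, labelled well-quasi-ordering is equivalent to bounded shrub-depth, and if the class is finitely defined then so is well-quasi-ordering. None of the three remaining exclusions can be removed.

We also determine the complexity of the decision problem for stable classes: it is \Tower-complete. In particular, no algorithm whose running time is a tower of exponentials of fixed height decides well-quasi-ordering from a list of forbidden induced subgraphs. This is already so when just one of the thirteen exclusions is dropped.
\end{abstract}

\section{Introduction}

A basic problem about the induced subgraph ordering is to recognise, from a finite list of forbidden graphs, whether the graphs that avoid them include an infinite antichain. This paper solves the problem for a large family of classes, and shows that it is computationally very hard.

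By a \emph{class} we mean a set of finite graphs closed under isomorphism and induced subgraphs. It is \emph{$m$-defined} if its minimal forbidden induced subgraphs have at most $m$ vertices, and \emph{finitely defined} if it is $m$-defined for some $m$. A class without infinite antichains is \emph{well-quasi-ordered}. It is \emph{labelled well-quasi-ordered} if this remains true when the vertices are labelled from any well-quasi-order, and embeddings must send each label to one at least as large.

Balogh, Bollob\'as and Weinreich~\cite{BBW} identified the thirteen minimal classes $\X_1,\dots,\X_{13}$ of infinite distinguishing number, which we recall in Section~\ref{sec-prelim}. For a class $\C$ containing none of them, Atminas and Brignall~\cite{AB} proved that $\C$ is labelled well-quasi-ordered exactly when its speed lies below the Bell numbers, and that for finitely defined $\C$ this is also the criterion for well-quasi-ordering. They further bounded the running time of the procedure of Atminas, Collins, Foniok and Lozin~\cite{ACFL}, which tests this criterion, by a quadruple exponential in $m$.

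We call a class \emph{stable} if it contains none of $\X_6$, $\X_7$ and $\X_{13}$: the bipartite chain graphs, the threshold graphs and the complements of bipartite chain graphs. Such classes are also called edge-stable. They include, for example, the line graphs and every class that excludes some $K_{t,t}$ as a subgraph.

Put $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. A bound is \emph{elementary} if it is at most a tower of exponentials of fixed height. The complexity class \Tower{} consists of the problems solvable in time $\tow(e(n))$ with $e$ elementary, and hardness refers to many-one reductions that run in elementary time. No \Tower-hard problem can be solved in elementary time; see Schmitz~\cite{Sch}. We prove the following.

\begin{theorem}\label{thm-main}
A stable class is labelled well-quasi-ordered if and only if it has bounded shrub-depth. For a finitely defined stable class, these conditions are also equivalent to being well-quasi-ordered.

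Deciding from its forbidden graphs whether a finitely defined stable class is well-quasi-ordered is \Tower-complete. The problem can be solved in time $\tow\bigl(2^{2^{O(m)}}\bigr)$ for $m$-defined classes, and it is \Tower-hard even for classes that contain none of $\X_2,\dots,\X_{13}$.
\end{theorem}

For classes of finite distinguishing number, bounded shrub-depth is the same as lying below the Bell numbers, and the first part is the dichotomy of~\cite{AB}. The running time in~\cite{AB} is of course better on those classes. The second part shows that no elementary bound survives once disjoint unions of cliques (the class $\X_1$) are permitted. The hypothesis of the first part cannot be relaxed by permitting any more of the thirteen classes.

\begin{proposition}\label{prop-sharp}
For each of $\X_6$, $\X_7$ and $\X_{13}$ there is a finitely defined class, containing neither of the other two, that is well-quasi-ordered but not labelled well-quasi-ordered.
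\end{proposition}

For $\X_7$ this is due to Brignall, Engen and Vatter~\cite{BEV}. Their example refuted the conjecture of Korpelainen, Lozin and Razgon~\cite{KLR} that finitely defined well-quasi-ordered classes are labelled well-quasi-ordered. Theorem~\ref{thm-main} shows that the conjecture holds for all stable classes.

One implication in Theorem~\ref{thm-main}, from bounded shrub-depth to labelled well-quasi-ordering, is essentially due to Ganian et al~\cite{GHNOO}. For the converse we start from M\"ahlmann's obstructions to bounded shrub-depth~\cite{Mah}. In these, many copies of a long path are modified according to an arbitrary matrix, whereas the matrices in~\cite{AB,ACFL} have a bounded number of distinct rows. Our main structural step, Theorem~\ref{thm-repeat}, recovers periodicity without such a bound.

Two recent papers are closely related. Dumas and Lopez~\cite{DL} decide labelled well-quasi-ordering for a class of bounded clique-width that is given as a monadic second-order interpretation of trees. Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT} prove that every labelled well-quasi-ordered class has bounded clique-width. Our input is a list of forbidden graphs, with no assumption on clique-width, and we use neither result.

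Section~\ref{sec-prelim} collects the background. Section~\ref{sec-upper} proves the characterisation and the upper bound on the running time, and Section~\ref{sec-lower} proves the lower bound. Section~\ref{sec-end} contains some closing remarks, and Appendix~\ref{sec-sharp} proves Proposition~\ref{prop-sharp}.

\section{Stable classes and shrub-depth}\label{sec-prelim}

We write $[n]=\{1,\dots,n\}$. A vertex is \emph{joined} to a set if it is adjacent to all of its members, and \emph{co-joined} if it is adjacent to none.

\paragraph{The thirteen classes}
The class $\X_1$ consists of the disjoint unions of cliques. A graph in one of $\X_2,\dots,\X_7$ has two parts, each a clique or an independent set. In $\X_2,\dots,\X_5$, which correspond to the four choices, each vertex of the second part has at most one neighbour in the first. In $\X_6$ (no part a clique) and $\X_7$ (one part a clique), the neighbourhoods of the vertices of one part in the other are nested. The classes $\X_8,\dots,\X_{13}$ consist of the complements of the graphs in $\X_1,\dots,\X_6$.

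A \emph{ladder} of order $t$ consists of distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_ib_j$ is an edge if and only if $i\le j$.

\begin{lemma}\label{lem-ladder}
If a class $\C$ omits a graph with at most $m$ vertices from each of $\X_6$, $\X_7$ and $\X_{13}$, then no graph in $\C$ has a ladder of order $2^{8m}$.
\end{lemma}

\begin{proof}
By Ramsey's theorem with four colours, such a ladder contains one of order $m$ in which each side is a clique or an independent set. A graph in $\X_6$, $\X_7$ or $\X_{13}$ can be listed so that a vertex of the first part is adjacent to a vertex of the second exactly when it precedes it. Sending the $i$th vertex to $a_i$ or $b_i$, we see that the smaller ladder contains all graphs with at most $m$ vertices from one of the three classes.
\end{proof}

\paragraph{Shrub-depth}
Let $\mathcal S_0=\{K_1\}$. Let $\mathcal S_{d+1}$ consist of the graphs obtained from a disjoint union of members of $\mathcal S_d$ by complementing the edges inside one set of vertices. A class has \emph{bounded shrub-depth} if and only if it is contained in some $\mathcal S_d$~\cite{GHNOO}. The next result appears in~\cite{GHNOO} for finite sets of labels.

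\begin{proposition}\label{prop-shrub}
Every class of bounded shrub-depth is labelled well-quasi-ordered.
\end{proposition}

\begin{proof}
Describe a $W$-labelled member of $\mathcal S_{d+1}$ by a sequence of $(W\times\{0,1\})$-labelled members of $\mathcal S_d$, where the incomparable bits $0$ and $1$ record the complemented set. An embedding of sequences gives an embedding of graphs, so the result follows from Higman's lemma~\cite{Hig} by induction on $d$.
\end{proof}

\begin{lemma}[Pouzet; see {\cite[Proposition 3]{DRT}}]\label{lem-fd}
Every labelled well-quasi-ordered class is finitely defined.
\end{lemma}

\paragraph{Patterns}
A \emph{pattern} of length $n$ is a symmetric matrix $F\colon[n]\times[n]\to\{0,1\}$. The graph $G_s(F)$ has vertex set $[s]\times[n]$. Distinct vertices $(c,x)$ and $(c',y)$ are adjacent when $F(x,y)=1$, except that this rule is reversed if $c=c'$ and $|x-y|=1$. We call $\{c\}\times[n]$ a \emph{copy} and $[s]\times\{x\}$ a \emph{layer}.

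\begin{theorem}[M\"ahlmann~{\cite[Theorem 1.1]{Mah}}]\label{thm-mah}
A stable class has unbounded shrub-depth if and only if, for all $s$ and $n$, it contains $G_s(F)$ for some pattern $F$ of length $n$. Every class that is not stable has unbounded shrub-depth.
\end{theorem}

In~\cite{Mah} the graphs $G_s(F)$ are called flipped $sP_n$. The other obstructions listed there are the flipped half-graphs. One of order $t$ has a ladder of order $t-1$, so Lemma~\ref{lem-ladder} excludes the large ones from any stable class.

\section{Characterising well-quasi-ordering}\label{sec-upper}

Fix a stable $m$-defined class $\C$, where $m\ge3$. A pattern $F$ is \emph{admissible} if $G_m(F)\in\C$. Since any $m$ vertices meet at most $m$ copies, we then have $G_s(F)\in\C$ for all $s$.

A \emph{repeat} in a pattern of length $n$ is a pair $x<x'\le n-m+1$ such that rows $x+i$ and $x'+i$ are equal for $0\le i<m$. We first show that a repeat in an admissible pattern yields an infinite antichain. We then show that one very long admissible pattern forces some admissible pattern to have a repeat.

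\subsection{Periodic antichains}

Let $F$ be a pattern of length $p$, with indices read modulo $p$, and let $q\ge 3$. The graph $Z_q(F)$ has vertex set $\mathbb Z_{qp}$. Distinct vertices $i$ and $j$ are adjacent when $F(i,j)=1$, except that the rule is reversed for \emph{consecutive} vertices, those with $i-j=\pm1$. The following lemma adapts arguments from~\cite{AB,ACFL}.

\begin{lemma}\label{lem-cycles}
For every pattern $F$, the graphs $Z_q(F)$ with $q\ge11$ form an antichain. If an admissible pattern has a repeat $x<x'$, then there is a pattern $F$ of length $x'-x$ such that $Z_q(F)\in\C$ for all $q>m$.
\end{lemma}

\begin{proof}
Call the row of $F$ that corresponds to a vertex its \emph{letter}. Two vertices with the same letter are distinguished by at most four other vertices. Each letter occurs at least $q$ times in $Z_q(F)$, so two vertices with different letters are distinguished by at least $q-6\ge5$ others. An embedding of $Z_q(F)$ into $Z_{q'}(F)$ therefore sends vertices with different letters to vertices with different letters. As both graphs have the same letters, the embedding induces a permutation of the letters.

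For any two letters, possibly equal, we can choose two distinct vertices with those letters that are not consecutive and whose images are not consecutive. Hence the permutation preserves the entries of $F$. It follows that consecutive vertices have consecutive images, which forces $q=q'$.

Now let $F^*$ be admissible with a repeat $x<x'$, put $p=x'-x$, and let $F$ be the restriction of $F^*$ to $\{x,\dots,x+p-1\}$. On $\{x,\dots,x+p+m-1\}$ the rows of $F^*$ are periodic with period $p$, and by symmetry so are the columns. If $q>m$, any set of at most $m$ vertices of $Z_q(F)$ splits into maximal arcs of consecutive vertices. Place each arc in its own copy in $G_m(F^*)$, starting at the appropriate position in $\{x,\dots,x+p-1\}$. This is an embedding. Since $\C$ is $m$-defined, $Z_q(F)\in\C$.
\end{proof}

\subsection{Rank and extraction}

Let $F$ be a pattern of length $N$. A column $y$ \emph{splits} a set $A\subseteq[N]$ into two parts according to the value of $F(a,y)$. Every non-empty $A$ has $\rk(A)\ge0$, and $\rk(A)\ge j+1$ if some column splits $A$ into two non-empty parts of rank at least $j$. This is the Littlestone dimension of the rows indexed by $A$. It is monotone under inclusion, and it is at least their VC-dimension.

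By a theorem of Shelah and Hodges (see~\cite[Theorem 3]{ALMM}), if $\rk([N])\ge2^t$ then there are $a_1,\dots,a_t$ and $b_1,\dots,b_t$ with $F(a_i,b_j)=1$ exactly when $i\le j$. The vertices $(1,a_i)$ and $(2,b_j)$ then form a ladder in $G_m(F)$. Put
\[
r=2^{2^{8m}}\qquad\text{and}\qquad e=r(2r+3).
\]
By Lemma~\ref{lem-ladder}, all ranks in an admissible pattern are at most $r$. The first step of the next proof is the construction of good sets by Malliaris and Shelah~\cite{MS}.

\begin{lemma}\label{lem-good}
Let $F$ be an admissible pattern of length $N$, let $k\ge2$, and let $A\subseteq[N]$ have at least $k^{2r+2}$ elements. Then there are a $k$-element set $A'\subseteq A$ and a function $\tau\colon[N]\to\{0,1\}$ such that, for each $y\in[N]$, at most $e$ elements $a\in A'$ satisfy $F(a,y)\ne\tau(y)$.
\end{lemma}

\begin{proof}
We may assume that $|A|=k^{2r+2}$. As long as some column splits the current set into two parts that each contain at least a $k^{-2}$ fraction of it, pass to a part of smaller rank. After at most $r$ steps we reach a set $B$ with $|B|\ge k^2$ on which each column $y$ takes its majority value $\tau(y)$ outside an exceptional set of fewer than $|B|/k^2$ elements.

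Since $F$ is symmetric, its columns have VC-dimension at most $r$. By the Sauer--Shelah lemma there are at most $(|B|+1)^r\le k^e$ different exceptional sets. A random $k$-element subset of $B$ contains $e+1$ members of a given exceptional set with probability at most
\[
\bigl(|B|/k^2\bigr)^{e+1}\bigl(k/|B|\bigr)^{e+1}=k^{-e-1}.
\]
Hence some $k$-element subset meets every exceptional set in at most $e$ elements.
\end{proof}

We can now find many copies of a shorter admissible pattern inside a long one. Each copy is built by always jumping as far forward as possible, a device familiar from the search for induced paths in traceable graphs (compare~\cite{GRS}). Let
\[
f(n)=\bigl(2^{n^2}(2en^2+1)m\bigr)^{(4r+4)^n}.
\]

\begin{lemma}\label{lem-extract}
Let $F$ be an admissible pattern of length $N\ge f(n)$. Then there are an admissible pattern $F'$ of length $n$ and strictly increasing maps $\varphi_1,\dots,\varphi_m\colon[n]\to[N]$ such that
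\begin{enumerate}
\item[(i)] $\varphi_c(x)\ne\varphi_{c'}(x)$ whenever $c\ne c'$;
\item[(ii)] $F(\varphi_c(x),\varphi_{c'}(y))=F'(x,y)$ whenever $c\ne c'$ or $|x-y|\ge2$;
\item[(iii)] if $F(\varphi_c(x),\varphi_c(x+1))=F'(x,x+1)$, then $\varphi_c(x+1)=\varphi_c(x)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_n=2^{n^2}(2en^2+1)m$ and $k_{x-1}=k_x^{4r+4}$, so that $k_0=f(n)$. Start with $I_0=[N]$ and $\varphi_c(1)=c$ for $c\in I_0$.

Suppose that $|I_{x-1}|\ge k_{x-1}$ and that $c\mapsto\varphi_c(x)$ is injective on $I_{x-1}$. Lemma~\ref{lem-good} gives a set $J\subseteq I_{x-1}$ of size $k_x^2$ and a function $\tau_x$ such that, for each $y$, at most $e$ indices $c\in J$ have $F(\varphi_c(x),y)\ne\tau_x(y)$. Discard the index with $\varphi_c(x)=N$, if there is one. For the others, set
\[
\varphi_c(x+1)=\max\bigl(\{\varphi_c(x)+1\}\cup\{y:F(\varphi_c(x),y)\ne\tau_x(y)\}\bigr).
\]
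Each value is taken at most $e+1$ times. Thus $c\mapsto\varphi_c(x+1)$ is injective on a set $I_x\subseteq J$ of size at least $(k_x^2-1)/(e+1)\ge k_x$.

Having done this for $x=1,\dots,n$, choose $(2en^2+1)m$ indices $c\in I_n$ for which the matrix $\bigl(\tau_x(\varphi_c(y))\bigr)_{x,y\in[n]}$ is the same, and call this matrix $F'$. Draw an arc from $c'$ to $c\ne c'$ if $F(\varphi_c(x),\varphi_{c'}(y))\ne\tau_x(\varphi_{c'}(y))$ for some $x,y\in[n]$. All out-degrees are at most $en^2$, so the underlying graph is $(2en^2+1)$-colourable and has an independent set of size $m$. Rename its members $1,\dots,m$.

Now (i) holds, and so does (ii) for $c\ne c'$. In particular, $F'$ is symmetric. If $y\ge x+2$ then $\varphi_c(y)>\varphi_c(x+1)$, so
$F(\varphi_c(x),\varphi_c(y))=\tau_x(\varphi_c(y))=F'(x,y)$.
This completes (ii). Property (iii) follows from the definition of $\varphi_c(x+1)$, because $F'(x,x+1)=\tau_x(\varphi_c(x+1))$.

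It remains to embed $G_m(F')$ into $G_{mn}(F)$. Cut copy $c$ between $x$ and $x+1$ whenever $F(\varphi_c(x),\varphi_c(x+1))\ne F'(x,x+1)$. Give each resulting interval its own copy in $G_{mn}(F)$, and send $(c,x)$ to position $\varphi_c(x)$ in that copy. Two successive vertices of one interval go to successive positions by (iii), so their adjacency is reversed in both graphs. For two vertices on either side of a cut, the entry of $F$ already differs from that of $F'$, as required. All other pairs are covered by (ii).
\end{proof}

\subsection{Finding a repeat}

Let $D=(r+1)^m$, $n_D=m$ and $n_j=f(n_{j+1})$ for $0\le j<D$. The function $f$ is increasing, and $f(n)\le2^{2^{2^n}}$ for $n\ge r$. Hence
\[
n_0\le\tow(3D+r)=\tow\bigl(2^{2^{O(m)}}\bigr).
\]

\begin{theorem}\label{thm-repeat}
If there is an admissible pattern of length $n_0$, then some admissible pattern of length at most $n_0$ has a repeat.
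\end{theorem}

\begin{proof}
Let $F_0$ be admissible of length $n_0$. Apply Lemma~\ref{lem-extract} repeatedly to obtain admissible patterns $F_1,\dots,F_D$ of lengths $n_1,\dots,n_D$, with maps $\varphi^j_c\colon[n_{j+1}]\to[n_j]$. For $x\in[n_j]$ we define a set $S_j(x)$ of rows of $F_0$ and a column $\gamma_j(x)$ of $F_0$. Let $S_0(x)=\{x\}$, $\gamma_0(x)=x$ and
\[
S_{j+1}(x)=S_j(\varphi^j_1(x))\cup S_j(\varphi^j_2(x)),\qquad
\gamma_{j+1}(x)=\gamma_j(\varphi^j_3(x)).
\]
By (ii) and induction on $j$,
\begin{equation}\label{eq-lift}
F_0(a,\gamma_j(y))=F_j(x,y)\qquad\text{for all }x,y\in[n_j]\text{ and }a\in S_j(x).
\end{equation}
Let $h_j(x)$ be the rank of $S_j(x)$ in $F_0$. The \emph{profiles} of $F_j$ are the vectors $(h_j(x),\dots,h_j(x+m-1))$ with $1\le x\le n_j-m+1$, and we order them lexicographically. We claim that if $F_j$ has no repeat, then the least profile of $F_{j+1}$ is larger than the least profile of $F_j$. There are only $D$ possible profiles, so this proves the theorem.

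Write $\varphi_c$ for $\varphi^j_c$, and say that $y\in[n_{j+1}]$ \emph{branches} if rows $\varphi_1(y)$ and $\varphi_2(y)$ of $F_j$ differ. We always have $h_{j+1}(y)\ge h_j(\varphi_c(y))$ for $c=1,2$. If $y$ branches, then by~\eqref{eq-lift} some column of $F_0$ splits $S_{j+1}(y)$ into $S_j(\varphi_1(y))$ and $S_j(\varphi_2(y))$, so at least one of these two inequalities is strict. If $y<n_{j+1}$ does not branch, then for $\{c,c'\}=\{1,2\}$ we have
\[
F_j(\varphi_c(y),\varphi_c(y+1))=F_j(\varphi_{c'}(y),\varphi_c(y+1))=F_{j+1}(y,y+1),
\]
and so $\varphi_c(y+1)=\varphi_c(y)+1$ by (iii).

Consider the profile of $F_{j+1}$ at $x$. If none of $x,\dots,x+m-1$ branches, then $\varphi_1(x)$ and $\varphi_2(x)$, which differ by (i), form a repeat in $F_j$. So let $x+t$ be the first of them that branches, and choose $c\in\{1,2\}$ for which the inequality at $x+t$ is strict. We have $\varphi_c(x+i)=\varphi_c(x)+i$ for $0\le i\le t$. Moreover $F_j$ has a profile at $\varphi_c(x)$, since $\varphi_c(x)+m-1\le\varphi_c(x+m-1)\le n_j$. The profile of $F_{j+1}$ at $x$ is at least as large as this one in each of the first $t$ coordinates, and larger in the next. This proves the claim.
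\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, apart from hardness]
Let $\C$ be stable and $m$-defined. If there is an admissible pattern of length $n_0$, then $\C$ contains an infinite antichain by Theorem~\ref{thm-repeat} and Lemma~\ref{lem-cycles}. If there is none, then $\C$ has bounded shrub-depth by Theorem~\ref{thm-mah}. Together with Proposition~\ref{prop-shrub}, this shows that the three conditions are equivalent for $\C$. We can decide them by trying each of the at most $2^{n_0^2}$ patterns $F$ of length $n_0$ and searching $G_m(F)$ for the forbidden graphs. This takes time $\tow\bigl(2^{2^{O(m)}}\bigr)$.

Finally, an arbitrary labelled well-quasi-ordered stable class is finitely defined by Lemma~\ref{lem-fd}, and so it has bounded shrub-depth. The converse is Proposition~\ref{prop-shrub}.
\end{proof}

\section{A lower bound on the running time}\label{sec-lower}

Call a monadic second-order sentence $\Phi$ in the language $\{<\}$ \emph{satisfiable} if it holds in $([n],<)$ for some $n\ge1$. Deciding satisfiability is \Tower-hard. Indeed, equivalence of star-free expressions is \Tower-complete, by work of Stockmeyer and Meyer (see~\cite[Section 3.1]{Sch}). The usual translation of these expressions into first-order logic gives a sentence saying that some word of length $n$ matches exactly one of two given expressions, and the empty word can be tested directly. As \Tower{} is closed under complementation, the following result completes the proof of Theorem~\ref{thm-main}.

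\begin{theorem}\label{thm-hard}
From $\Phi$ one can compute, in elementary time, the forbidden graphs of a finitely defined class $\C_\Phi$ that contains none of $\X_2,\dots,\X_{13}$, and that has unbounded shrub-depth if and only if $\Phi$ is satisfiable.
\end{theorem}

Replacing first-order variables by singleton sets, we write $\Phi$ as $Q_1X_1\cdots Q_aX_a\,\psi$ with $a\ge1$. Here the $X_j$ are set variables, and $\psi$ is a Boolean combination of statements of the forms `$X$ is a singleton', `$X\subseteq Y$' and `all of $X$ precedes all of $Y$'. An assignment of subsets of $[n]$ to the variables is a word of length $n$ over $\{0,1\}^a$. In elementary time we construct a deterministic finite automaton $\mathcal A$ accepting the words that satisfy $\psi$. Let $|\mathcal A|$ be its number of states. Each quantifier can be eliminated by one subset construction, so if $\Phi$ is satisfiable then it holds for some $n\le\tow(a+|\mathcal A|)$. We put $b=a+|\mathcal A|+1$, so that this $n$ is less than $\tow(b)$.

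The proof has two steps. We first express satisfiability by local rules on a sequence of forests, in which the paths of each forest describe walks in the one before. This is similar in spirit to Engelfriet's iterated stack automata~\cite{Eng}. We then encode such sequences as graphs.

\subsection{Towers of forests}

A \emph{system} of height $d$ consists of disjoint finite sets of labels $A_0,\dots,A_d$, maps $\pi\colon A_k\to A_{k-1}$, and sets of \emph{allowed pairs} in each $A_k\times A_k$. Every label has a \emph{side}, left or right. For $k\ge1$, every allowed pair is declared to be either \emph{forward} or \emph{backward}.

A \emph{model} consists of disjoint finite digraphs $\Gamma_0,\dots,\Gamma_d$, with the vertices of $\Gamma_k$ labelled from $A_k$, and \emph{projections} $\pi\colon V(\Gamma_k)\to V(\Gamma_{k-1})$ compatible with the maps on labels, such that the following hold.
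\begin{enumerate}
\item[(M1)] Each vertex has at most one in-neighbour (its \emph{parent}), and at most one out-neighbour (\emph{child}) of each side.
\item[(M2)] The labels of each arc $uv$ form an allowed pair. If this pair is forward then $\pi(u)\pi(v)$ is an arc, and if it is backward then $\pi(v)\pi(u)$ is an arc.
\end{enumerate}
Level $k$ is \emph{bounded} if the directed walks in $\Gamma_k$ have length bounded by a constant independent of the model. By (M1), the components of $\Gamma_k$ are then rooted binary trees of bounded size.

\begin{proposition}\label{prop-system}
From $\Phi$ one can compute, in elementary time, a system with the following properties. If $\Phi$ is not satisfiable, then all levels are bounded. If $\Phi$ is satisfiable, then there are models, all with the same $\Gamma_0,\dots,\Gamma_{d-1}$, in which $\Gamma_d$ is an arbitrarily long directed path.
\end{proposition}

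\begin{proof}
Every label above level $0$ will consist of the label of the projection, a side, and some further data. We describe the allowed pairs by saying which arcs may occur.

\emph{Tours.} Consider a binary forest in which some labels are called \emph{terminal}. A \emph{tour} is a sequence of pairs $(v,i)$, where $v$ is a vertex and $i\in\{0,1,2\}$ is a \emph{phase}, that uses only the following steps:
\begin{itemize}
\item from $(v,0)$ to $(u,0)$, where $u$ is the left child of $v$;
\item from $(v,1)$ to $(u,0)$, where $u$ is the right child of $v$;
\item from $(v,2)$, or from $(v,0)$ with $v$ terminal, to $(u,1)$ if $v$ is the left child of $u$, and to $(u,2)$ if $v$ is the right child of $u$.
\end{itemize}
Order the pairs so that, for each $v$, we have first $(v,0)$, then the left subtree, then $(v,1)$, then the right subtree, and then $(v,2)$. Every step moves forward in this order. So a tour in a tree $T$ has fewer than $3|T|$ steps.

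\emph{Levels $0,\dots,b$.} Level $0$ has a root label and two leaf labels, one of each side, and arcs may only go from the root label to a leaf label. For $1\le k\le b$, a label at level $k$ records a phase. An arc is allowed if the projections and phases of its ends make a step of a tour, where all labels count as terminal. The arc is forward if the new phase is $0$, and backward otherwise. A directed walk in $\Gamma_k$ projects to a tour in $\Gamma_{k-1}$, so all these levels are bounded.

The complete binary tree of depth $h\ge1$ has a tour with $2^h$ steps. If $\Gamma_{k-1}$ is this tree, we can take $\Gamma_k$ to be the complete binary tree of depth $2^h$, giving all vertices at depth $i$ the projection and phase reached after $i$ steps. Hence $\Gamma_b$ can contain a directed path with $\tow(b)$ arcs.

\emph{Levels $b+1,\dots,b+a+1$.} Write $\Delta_i$ for $\Gamma_{b+1+i}$. Each label in $\Delta_i$ records a \emph{symbol}, which is one of the separators $\#_0,\dots,\#_{i+1}$ or a \emph{letter}, meaning a binary string of length at most $i$. In $\Delta_0$ the only letter is the empty string $\varepsilon$. There, all arcs are forward, and the symbols on an arc must be $\#_0\varepsilon$, $\varepsilon\varepsilon$ or $\varepsilon\#_1$.

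In $\Delta_i$ with $i\ge1$, call $\#_{i+1}$ and the letters of length $i$ \emph{new}, and the other symbols \emph{old}. An old symbol must project to the same symbol, a new letter to the letter obtained by deleting its last bit, and $\#_{i+1}$ to $\#_{i-1}$. Arcs between old symbols are allowed, and are forward. The only other allowed arcs go from $\#_i$ to a new letter, from a new letter to a new letter, or from a new letter to $\#_{i+1}$. These are backward. A directed walk thus consists of forward arcs followed by backward arcs, so these levels are bounded too. Note that a vertex with symbol $\#_0$ has no parent, and that a vertex of $\Delta_i$ with symbol $\#_{i+1}$ has no child.

Every directed path in $\Delta_i$ from $\#_0$ to $\#_{i+1}$ spells a word
\begin{equation}\label{eq-word}
\#_0\,w_0\,\#_1\,w_1\,\#_2\cdots\#_i\,w_i\,\#_{i+1},
\end{equation}
where $w_0$ consists of $n\ge1$ letters $\varepsilon$, and $w_j$ arises from $w_{j-1}$ by reversing the order of the letters and appending one bit to each. This follows by induction. The old part of the path projects to such a path in $\Delta_{i-1}$. As parents are unique, the projection of the new part retraces that path from $\#_i$ back to $\#_{i-1}$.

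For $i=a$, number the letters of $w_a$ from $1$ to $n$, and carry this numbering back to each $w_j$ through the reversals. The last bits of the letters of $w_j$ then specify a set $X_j\subseteq[n]$, and $w_a$ encodes $(X_1,\dots,X_a)$.

We add two rules in $\Delta_a$. First, if $Q_j=\forall$, then the last bit of a letter of length $j$ must be $0$ on a left vertex and $1$ on a right vertex. Second, labels also record a state of $\mathcal A$. Old symbols carry the initial state, an arc into a new letter updates the state by reading that letter, and an arc into $\#_{a+1}$ must leave from an accepting state. Thus the sets specified by~\eqref{eq-word} satisfy $\psi$.

\emph{Witnesses.} A \emph{witness} is a subtree of $\Delta_a$ whose root has symbol $\#_0$, whose leaves have symbol $\#_{a+1}$, and which contains two children of each of its other vertices. We claim that some model of the levels defined so far has a witness if and only if $\Phi$ is satisfiable.

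Given a witness, fix a vertex in it with symbol $\#_1$. This fixes $n$ for all paths through that vertex. On such a path, a vertex with symbol $\#_j$, where $1\le j\le a$, determines $X_1,\dots,X_{j-1}$. It has a descendant with symbol $\#_{j+1}$ for at least one value of $X_j$, and for every value if $Q_j=\forall$. Since $\psi$ holds at the leaves, $\Phi$ holds in $([n],<)$.

Conversely, suppose that $\Phi$ holds for some $n<\tow(b)$. Let $T$ be the complete binary tree of depth $(a+1)(n+1)$. Assign symbols so that every branch has the form~\eqref{eq-word}, taking the universal bits from the sides and choosing each existential set as a function of the earlier sets so that $\psi$ always holds. Let $\Delta_i$ be $T$ cut off at depth $(i+1)(n+1)$. Project $\Delta_0$ by depth onto a path with $n+1$ arcs in $\Gamma_b$. For $i\ge1$, project each vertex with an old symbol to itself, and each vertex at depth $i(n+1)+t$ with $t\ge1$ to its ancestor at depth $i(n+1)-t$. This is a model, and $\Delta_a$ is a witness.

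\emph{Level $d=b+a+2$.} Labels record a phase. Arcs follow the steps of a tour in $\Delta_a$, where now only the labels with symbol $\#_{a+1}$ are terminal. We allow one more forward step, a \emph{restart}: if $v$ has symbol $\#_0$ and left child $u$, we may go from $(v,2)$ to $(u,0)$.

Walks without restarts have bounded length. Between two successive restarts, a tour runs from the left child of the root of a component, in phase $0$, to that root in phase $2$. It can return from a non-terminal vertex only after visiting both of its children, so the vertices that it visits form a witness. Hence level $d$ is bounded if $\Phi$ is not satisfiable. If $\Phi$ is satisfiable, we can tour a witness and restart as often as we like, and take $\Gamma_d$ to be a directed path that follows these steps.

The number of labels is at most exponential in a polynomial in $a+|\mathcal A|$, so the construction takes elementary time.
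\end{proof}

\subsection{From models to coloured graphs}

Fix the system of Proposition~\ref{prop-system}. An \emph{ordinary colour} is a label together with one of the flags `tail' and `head'. List these colours as $\lambda_1,\dots,\lambda_p$, and introduce $p$ further \emph{marker colours} $\mu_1,\dots,\mu_p$. Let $\kappa=2p$ be the total number of colours, and put $g=2d+2+p$.

Given a model $M$, we build a coloured graph $U(M)$. For each arc $uv$ of $\Gamma_d$, take a new path on $g$ vertices,
\[
x_d,\dots,x_1,x_0,\ z_1,\dots,z_p,\ y_0,y_1,\dots,y_d,
\]
called a \emph{strand}. The vertex $z_i$ has colour $\mu_i$. The vertices $x_k$ and $y_k$ have \emph{level} $k$, and they \emph{represent} $\pi^{d-k}(u)$ and $\pi^{d-k}(v)$. Repeated use of (M2) turns $uv$ into an arc between these two vertices of $\Gamma_k$. We colour $x_k$ and $y_k$ with their labels, and use the flags to record the direction of this arc. Finally, we join every two vertices that represent the same vertex of $M$.

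The order along a strand is important. Any subpath that exhibits an arc at level $k$ also exhibits all the projections of this arc and all the marker colours. Thus the rules cannot be evaded by deleting vertices.

Let $\D$ consist of the coloured graphs in which every set of at most $2g$ vertices induces a coloured induced subgraph of some $U(M)$. Restricting $M$ to at most $2g$ arcs of $\Gamma_d$ and their projections gives another model, so the small members of $\D$ can be listed in elementary time.

In a graph $U\in\D$, call an edge a \emph{name edge} if its ends have ordinary colours of the same level, and a \emph{strand edge} otherwise. By considering sets of at most $g+1$ vertices, we see the following.
\begin{itemize}
\item The name edges partition the vertices of ordinary colour into cliques, which we call \emph{names}. All vertices of a name have the same label.
\item Each vertex lies on at most two strand edges. The components formed by these edges, which we call \emph{pieces}, are copies of subpaths of strands.
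\end{itemize}
A piece is \emph{long} if it has two vertices of level $0$, in which case it contains every marker colour. Let $I(U)$ be the graph obtained from $U$ by deleting the name edges and adding, for each name, a new vertex adjacent to its members.

\begin{lemma}\label{lem-paths}
Let $\ell_0=2^{d+1+g}$.
\begin{enumerate}
\item[(i)] If $U\in\D$ has no long piece, then $I(U)$ has no path on $\ell_0$ vertices.
\item[(ii)] If all levels are bounded, then there is an $\ell$ such that no $I(U)$ with $U\in\D$ has a path on $\ell$ vertices.
\end{enumerate}
Here paths need not be induced.
\end{lemma}

\begin{proof}
For a name $\nu$ of level $k$, put $\pi(\nu)=\nu'$ if a strand edge joins $\nu$ to a name $\nu'$ of level $k-1$. This is a well-defined partial function, since any two such edges embed together into some $U(M)$. Draw an arc from $\nu$ to a name $\nu'$ of the same level if some piece contains a tail in $\nu$ and a head in $\nu'$. The names that lie on arcs form a model. Indeed, (M1) holds because any two pieces embed together into some $U(M)$. The projections are defined and satisfy (M2) because a piece containing $x_k$ and $y_k$ also contains $x_j$ and $y_j$ for all $j<k$.

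A \emph{group} is a component of one of the digraphs of this model, or a single name that lies on no arc. Groups have size at most some constant $B$. In case (i) there are no arcs, so $B=1$, and in case (ii) $B$ depends only on the system. Where it is defined, $\pi$ maps a group into a single group on the level below. This arranges the groups into a rooted forest with at most $d+1$ groups on each branch, and the groups met by any one piece lie on a single branch.

Replace each group in this forest by a chain of its names. Attach each piece, as a chain, beneath the last group on that branch that it meets, or as a separate tree if it meets none. We obtain a rooted forest on $V(I(U))$ with at most $t=(d+1)B+g$ vertices on each branch, in which every edge of $I(U)$ joins a vertex to one of its ancestors. Removing the root and using induction on $t$ shows that every path in $I(U)$ has fewer than $2^t$ vertices.
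\end{proof}

\subsection{Removing the colours}

Let $H$ be the graph on the colours with edges $\lambda_i\mu_i$ for all $i$ and $\mu_i\mu_j$ for all $i\ne j$. It has no loops. As $p\ge3$, different colours have different neighbourhoods among the marker colours.

Given a graph $G$ and a colouring of its vertices, reverse the adjacency of every pair whose colours are adjacent in $H$, and call the resulting coloured graph $U$. The colouring is \emph{valid} if $U\in\D$. So a colouring is valid if and only if it is valid on every set of at most $2g$ vertices. Put
\[
\rho=7\kappa^{\ell_0}\ell_0\qquad\text{and}\qquad m=\rho+2g\kappa^{\rho}.
\]
Let $\C_\Phi$ be the class of graphs in which every induced subgraph with at most $m$ vertices has a valid colouring. Its forbidden graphs can be found by exhaustive search in elementary time.

\begin{lemma}\label{lem-twelve}
The class $\C_\Phi$ contains none of $\X_2,\dots,\X_{13}$.
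\end{lemma}

\begin{proof}
Let $n=4\kappa$. Each of these classes has a member $G$ consisting of disjoint $n$-element sets $V_1,\dots,V_n$ and $n$ further vertices, with two properties. First, either every $V_i$ is independent or their union is a clique. Second, for $i\ne j$, one of the further vertices is joined to one of $V_i$ and $V_j$ and co-joined to the other. (For $\X_8$, take a complete $n$-partite graph with parts of size $n+1$. For the others, let $\bigcup V_i$ be the second part.) Since $n^2+n\le m$, it suffices to show that $G$ has no valid colouring.

Suppose that it has one. By the pigeonhole principle, there are $i\ne j$ and four-element sets $W\subseteq V_i$ and $W'\subseteq V_j$ whose members all have the same colour. The graphs $G$ and $U$ agree on $W\cup W'$, since $H$ has no loops. In $U$, some vertex $v$ is joined to one of these sets, say $W$, and co-joined to the other. At least two edges from $v$ to $W$ are name edges, so $W$ is not independent. Hence $W\cup W'$ is a clique of one ordinary colour, and so it lies in the name of $v$. But $v$ is co-joined to $W'$, a contradiction.
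\end{proof}

\begin{lemma}\label{lem-seven}
Let $F$ be a pattern of length $\ell$, let $s=7\kappa^\ell$, and let $U$ arise from a valid colouring of $G_s(F)$. Then there are seven copies $P$ in $G_s(F)$ for each of which $I(U[P])$ has a path on $\ell$ vertices.
\end{lemma}

\begin{proof}
Choose seven copies with the same sequence of colours. In $U$ they induce $G_7(F')$ for some pattern $F'$, and we work in this graph.

Suppose that each vertex in either of two layers has at least six neighbours in the other. Each then has at least four name edges to the other layer, so any two vertices in one layer have name edges to a common vertex. Thus both layers lie in a single name, and form a clique. In particular, two successive layers cannot be linked by the bipartite complement of a perfect matching. They are therefore linked by a perfect matching, and each copy, taken in order, is a path in $U$.

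No name contains two edges of such a path. For suppose that it contains the edges at positions $\{x,x+1\}$ and $\{y,y+1\}$, where $x<y$. Then positions $x$ and $y+1$ of this copy are adjacent, so layers $x$ and $y+1$ are completely joined, and they lie in this name by the previous paragraph. The vertex at position $x+1$ is then joined to layer $x$, a contradiction. We can therefore replace each name edge of the path by a detour through its name, and this gives a path in $I(U[P])$.
\end{proof}

\begin{lemma}\label{lem-colour}
Let $F$ be a pattern of length $\ell_0$. If $G\in\C_\Phi$ contains $G_s(F)$ with $s=7\kappa^{\ell_0}$ as an induced subgraph, then $G$ has a valid colouring.
\end{lemma}

\begin{proof}
Let $R$ be the vertex set of this subgraph, so that $|R|=\rho$. Some colouring $\chi$ of $R$ extends to a valid colouring of $G[R\cup X]$ for every set $X$ of at most $2g$ vertices. Otherwise, we could choose a bad set $X$ for each of the $\kappa^\rho$ colourings of $R$. The union of $R$ and these sets would have at most $m$ vertices and no valid colouring.

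The colouring $\chi$ is itself valid. By Lemmas~\ref{lem-seven} and~\ref{lem-paths}(i), it uses each marker colour at least seven times. Consider a vertex $v\notin R$ and any valid extension of $\chi$ that colours $v$. In the corresponding graph $U$, at most two neighbours of $v$ have marker colours. So the colour of $v$ is adjacent to $\mu_i$ in $H$ if and only if $v$ is adjacent in $G$ to most of the vertices in $\chi^{-1}(\mu_i)$. This determines the colour of $v$, independently of the extension. We thus obtain a colouring of $G$ that is valid on every set of at most $2g$ vertices, and hence is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
By Lemma~\ref{lem-twelve}, $\C_\Phi$ contains none of $\X_2,\dots,\X_{13}$, and in particular it is stable.

Suppose that $\Phi$ is not satisfiable. Then all levels are bounded. Take $\ell\ge\ell_0$ as in Lemma~\ref{lem-paths}(ii), and let $s=7\kappa^\ell$. If $G_s(F)\in\C_\Phi$ for a pattern $F$ of length $\ell$, then $G_s(F)$ has a valid colouring by Lemma~\ref{lem-colour}. Lemma~\ref{lem-seven} now contradicts the choice of $\ell$. So $\C_\Phi$ has bounded shrub-depth by Theorem~\ref{thm-mah}.

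Suppose that $\Phi$ is satisfiable, and let $M$ be one of the models from Proposition~\ref{prop-system} in which $\Gamma_d$ is a long path. Let $G$ be obtained from $U(M)$ by reversing adjacencies according to $H$ and forgetting the colours. Then $G\in\C_\Phi$. The name edges of level $d$ link the strands into one spanning path, and every other edge of $U(M)$ joins two representatives of a vertex on a lower level.

Define the \emph{type} of a vertex to be its colour, together with the vertex it represents if its level is less than $d$. The number of types is bounded independently of the length of $\Gamma_d$. Adjacency in $G$ is a symmetric function of the types, reversed on successive vertices of the spanning path. Given $s$ and $n$, a sufficiently long spanning path has $s$ subpaths on $n$ vertices that are separated from one another and have the same sequence of types. These induce $G_s(F)$ for a pattern $F$ of length $n$. So $\C_\Phi$ has unbounded shrub-depth by Theorem~\ref{thm-mah}.
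\end{proof}

\section{Concluding remarks and open problems}\label{sec-end}

\paragraph{Deciding bounded shrub-depth}
A finitely defined class is stable exactly when each of $\X_6$, $\X_7$ and $\X_{13}$ contains one of its forbidden graphs, and otherwise it has unbounded shrub-depth. Our results therefore show, with no hypothesis on the class, that deciding whether a finitely defined class has bounded shrub-depth is \Tower-complete.

\paragraph{Periodic antichains}
Atminas and Brignall~\cite{AB} discuss the conjecture that a finitely defined class with an infinite antichain has a periodic one. Section~\ref{sec-upper} confirms this for stable classes: the antichain consists of graphs $Z_q(F)$, where $F$ has length at most $\tow\bigl(2^{2^{O(m)}}\bigr)$. This length cannot be bounded by an elementary function of $m$. Indeed, for $q>m$, any $m$ vertices of $Z_q(F)$ embed into $Z_{3m}(F)$. So an $m$-defined class contains all these graphs if and only if it contains $Z_{3m}(F)$, and an elementary bound would give an elementary algorithm.

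\paragraph{Classes that are not stable}
Our lower bound applies to well-quasi-ordering and to labelled well-quasi-ordering of arbitrary finitely defined classes. Our upper bound does not. The proof of Theorem~\ref{thm-repeat} needs a bound on the rank, and Proposition~\ref{prop-sharp} shows that the two problems differ once half-graphs are present.

\begin{question}
Is either of these problems in \Tower{} for arbitrary finitely defined classes?
\end{question}

\appendix
\section{The three remaining exclusions: a proof of Proposition~\ref{prop-sharp}}\label{sec-sharp}

The class constructed in~\cite{BEV} is finitely defined and well-quasi-ordered, but not labelled well-quasi-ordered. It consists of split graphs, so it contains neither $\X_6$ nor $\X_{13}$. We construct a bipartite analogue $\B$. Being bipartite, it contains neither $\X_7$ nor $\X_{13}$, and the class of its complements contains neither $\X_6$ nor $\X_7$. This will prove the proposition.

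Given a bipartite graph with black and white parts, orient each pair of vertices of opposite colours from black to white if it is an edge, and from white to black otherwise. The result is a \emph{bipartite tournament}. Exchanging the colours reverses all of its arcs.

The \emph{spiral} $S_n$ is the bipartite tournament on $[n]$, with parts given by parity, that has the arcs $i\to i+1$ and the arcs $j\to i$ for odd $j-i\ge3$. It is isomorphic to its reverse, and it is strong (that is, strongly connected) for $n\ge4$. Its strong induced subdigraphs are intervals, and so are spirals. For $i<j$, the distance from $i$ to $j$ is $j-i$. If $n\ge7$, the distance from $j$ to $i$ is at most $5$, so the digraph determines the numbering.

Let $\T$ consist of the bipartite tournaments whose strong components are spirals. It is closed under reversal and under taking induced subdigraphs.

\begin{lemma}\label{lem-nine}
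Every minimal bipartite tournament outside $\T$ has at most nine vertices.
\end{lemma}

\begin{proof}
Suppose that $T$ is a larger one. It is strong, so it contains a directed $4$-cycle. Let $S$ be a largest proper strong induced subdigraph. Call a vertex \emph{mixed} on a set if it has both an in-neighbour and an out-neighbour there. If some $x\notin S$ is mixed on $S$, then $T=S+x$. Otherwise, since $T$ is strong, there is an arc $x\to y$ outside $S$ such that $x$ has an in-neighbour in $S$ and $y$ has an out-neighbour in $S$, and then $T=S+x+y$. In either case $S=S_n$ with $n\ge8$. Put $S'=S-\{1\}$ and $S''=S-\{n\}$.

In the second case $S'+x+y$ is strong, so it is a spiral in which $S'$ is a proper interval. Then $x$ or $y$ is mixed on $S'$, a contradiction.

In the first case $x$ is mixed on $S'$ or on $S''$, and by reversal we may assume it is mixed on $S'$. Then $S'+x$ is a spiral, so $x$ relates to $S'$ as a vertex numbered $1$ or $n+1$ would. If $x$ were also mixed on $S''$, it would relate to $S''$ as $0$ or $n$. The combinations $(1,0)$ and $(n+1,n)$ have the wrong parity, while $(1,n)$ disagrees at vertex $4$ and $(n+1,0)$ disagrees at vertex $3$. So $x$ is not mixed on $S''$. It therefore relates to $S'$ as $n+1$, and all arcs between $x$ and $S''$ leave $x$. Thus $T=S_{n+1}$, a contradiction.
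\end{proof}

Let $\B$ be the class of bipartite graphs in which the tournament of every connected component lies in $\T$.

\emph{The class $\B$ is finitely defined.} The tournament of $3K_2$ is strong, and all of its white vertices have out-degree $2$. It is not $S_6$, in which vertices $1$ and $2$ both have out-degree $1$. As $P_8$ contains $3K_2$, we have $P_8\notin\B$. A minimal forbidden graph $G$ is therefore connected and has no induced $P_9$, so its diameter is at most $7$. If $G$ is not bipartite, it is an odd cycle of length at most $9$. Otherwise, by Lemma~\ref{lem-nine}, it has a set of at most nine vertices whose tournament lies outside $\T$. Linking these by shortest paths gives a connected induced subgraph of bounded order outside $\B$, and this must be $G$.

\emph{The class $\B$ is well-quasi-ordered.} The spirals with black and white parts form two chains, according to the colour of vertex $1$. A coloured member of $\T$ is determined by a list of its strong components in which all arcs between components go forwards. Higman's lemma shows that the connected members of $\B$ are well-quasi-ordered, and a second application extends this to $\B$.

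\emph{The class $\B$ is not labelled well-quasi-ordered.} The graph whose tournament is $S_n$, with the odd vertices black, lies in $\B$. Label each vertex with its colour, and give vertices $1$ and $n$ two different additional marks. A labelled embedding of this graph into the one for $S_{n'}$ preserves arcs, and sends $1$ and $n$ to $1$ and $n'$. It gives a directed path of length $n-1$ from $1$ to $n'$, so $n'=n$. These labelled graphs therefore form an infinite antichain. \qed

\end{document}
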